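\documentclass[aps,twocolumn,superscriptaddress]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{\left| #1 \right\rangle}
\newcommand{\avg}{\mathbb{E}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Minimum time for quantum state transfer across a disordered chain controlled at its ends}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how long it takes to transfer a quantum state across an $N$-site chain when control fields of arbitrary shape and strength act on the two end sites. For every chain, the time needed to reach a fixed fidelity agrees up to constant factors with the shortest stationary dwell time $\tau_*$, which is an explicit function of the chain parameters. The minimum perfect-transfer time $T_{\rm min}$ lies between $\tau_*$ and $(12\ln N+15)\tau_*$. For random couplings of any fixed strength, we prove that $\ln T_{\rm min}/\sqrt{N}$ converges in distribution to an explicit positive functional of Brownian motion. For random on-site energies, $\ln T_{\rm min}/N$ converges to half the smallest Lyapunov exponent. The two kinds of disorder therefore limit controlled transport in qualitatively different ways.
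\end{abstract}

\maketitle

\section{Introduction}
\label{Sec:Introduction}

A particle placed in a disordered one-dimensional lattice generally stays close to where it started. This effect, Anderson localization \cite{Anderson}, is an obstacle to any use of such a lattice as a communication channel.

Spin chains have been studied extensively as channels for quantum states. Proposals include uniform chains \cite{Bose}, chains with engineered couplings \cite{Christandl}, weakly attached end spins that exchange the state through one eigenmode \cite{WeakCoupling}, and time-dependent operations at the ends \cite{EndControl}. The shortest time that the controls allow has been estimated by pulse optimization \cite{NumericalQSL} and, more recently, bounded by numerical certificates for given chains \cite{Certificates}.

Ashhab \cite{Ashhab} asked whether control of the two end sites can overcome localization. For fifty-site chains with random couplings, optimized pulses gave fast transfer at disorder strengths for which free propagation fails. At stronger disorder they failed as well, with large differences between disorder instances. Such calculations do not exclude better pulses, and they leave open how the time grows with the chain length. Existing rigorous results answer related questions. Light-cone bounds for random on-site energies \cite{LightCone} point to an exponentially long time (see also Ref.~\cite{Kay}) without fixing the exponent, and the bounds of Ref.~\cite{Baldwin} address arbitrary on-site fields throughout the chain. With random couplings alone, the localization length diverges at the band center \cite{BandCenter,RigorousDyson}, and uncontrolled spreading on time scales near $e^{\sqrt N}$ was recently bounded from below \cite{Markovic}. In discrete time, and with free use of ancillas, the cost of a general control task is characterized by a semidefinite program, with an upper bound that diverges as the allowed error goes to zero \cite{Adversary}.

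In this paper we solve the problem of Ref.~\cite{Ashhab} analytically. We show that one explicit quantity fixes the optimal time of every chain, up to constant factors at fixed fidelity and up to a factor of order $\ln N$ for perfect transfer. We then evaluate this quantity for long disordered chains. With random couplings the optimal time is $\exp[\sigma X\sqrt N+o(\sqrt N)]$, where $\sigma$ measures the disorder and $X$ is a random variable that we identify. With random on-site energies it is exponential in $N$, and we find the exact rate.

Section~\ref{Sec:Setup} defines the control problem and the dwell time. Section~\ref{Sec:Results} states, proves and discusses the three results, and Sec.~\ref{Sec:Conclusion} concludes. Two technical steps are carried out in the appendices.

\section{Problem setup}
\label{Sec:Setup}

As in Ref.~\cite{Ashhab}, we take a spin chain that conserves the number of excitations, so that transferring an unknown state amounts to moving one excitation from site $1$ to site $N\geq3$. In the single-excitation space the static Hamiltonian acts as
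\begin{equation}
(H_0\psi)_n=J_{n-1}\psi_{n-1}+h_n\psi_n+J_n\psi_{n+1},
\end{equation}
with known couplings $J_1,\dots,J_{N-1}>0$ and real energies $h_n$. We set $J_0=J_N=h_1=h_N=0$. The controls add energies $\omega_1(t)$ and $\omega_N(t)$ to the end sites. They are piecewise constant and otherwise unrestricted. Let $P_{\rm max}(T)$ be the supremum over controls of the probability of going from $\ket{1}$ to $\ket{N}$ in time $T$. We define
\begin{equation}
T_{\rm min}=\inf\{T:P_{\rm max}(T)=1\},
\end{equation}
and we define $T_P$ in the same way by the condition $P_{\rm max}(T)\geq P$.

In the frame rotating with the controls, the end bonds acquire the factors $g_{1,N}(t)=\exp(-i\int_0^t\omega_{1,N}\,dt')$. With
$\xi=(g_1\psi_1,\psi_2,\dots,\psi_{N-1},g_N\psi_N)$, the equations of motion are
\begin{gather}
i\dot\psi_1=J_1g_1^*\psi_2,\qquad i\dot\psi_N=J_{N-1}g_N^*\psi_{N-1},
\label{Eq:Ends}\\
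i\dot\xi_n=(H_0\xi)_n\qquad(1<n<N).
\label{Eq:Interior}
\end{gather}
Every point of the unit disk is the midpoint of two points on the unit circle, and strong pulses can switch $g$ between these as fast as desired. The physical $g_{1,N}$ are therefore weak-$*$ dense in the compact set of measurable functions with $|g_{1,N}|\leq1$. The propagator is continuous in this topology, as one sees term by term in the Dyson series. Hence $P_{\rm max}(T)$ is the maximum over this larger set, which we use from now on. Since $g=0$ is allowed, $P_{\rm max}$ is nondecreasing.

We call $u\in\mathbb{C}^N$ a solution at energy $z\in\mathbb{C}$ if $(H_0u)_n=zu_n$ for $1<n<N$. The solutions form a two-dimensional space, on which the Wronskian $W(u,v)=J_n(u_nv_{n+1}-u_{n+1}v_n)$ is independent of $n$. The kernel
\begin{equation}
K_z(m,n)=\frac{u_mv_n-v_mu_n}{W(u,v)}
\end{equation}
does not depend on the basis $u,v$. As a function of $n$, it is the solution that vanishes at $m$ and equals $1/J_m$ at $m+1$. For $m<n$ the recursion gives
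\begin{equation}
K_z(m,n)=\frac{\det(z-H_{(m,n)})}{J_mJ_{m+1}\cdots J_{n-1}},
\label{Eq:Det}
\end{equation}
where $H_{(m,n)}$ is the block of $H_0$ strictly between $m$ and $n$, and an empty determinant equals one. Our central quantities are
\begin{equation}
\tau(z)=\Big[\sum_{m<n}|K_z(m,n)|^2\Big]^{1/2},\qquad
\tau_*=\min_{E\in\mathbb{R}}\tau(E).
\label{Eq:Tau}
\end{equation}
The norm $\tau(E)$ was used by Killip, Kiselev and Last in their study of uncontrolled spreading \cite{KKL}.

We need a few elementary properties. The polynomials in Eq.~(\ref{Eq:Det}) have real roots, so $\tau(E+i\eta)\geq\tau(E)\geq\tau_*$. Lagrange's identity gives
\begin{equation}
|W(u,v)|\,\tau(z)=\sqrt{\|u\|^2\|v\|^2-|\langle u,v\rangle|^2}.
\label{Eq:Lagrange}
\end{equation}
Choosing $v=K_z(s,\cdot)$, we find for any solution $u$ and any site $s$ that
\begin{equation}
\tau(z)\leq\|u\|\,\|K_z(s,\cdot)\|/|u_s|.
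\label{Eq:Peak}
\end{equation}
Let $\hat K_z$ be the strictly upper triangular matrix with entries $K_z(m,n)$. Then $x=\hat K_zb$ is the unique vector with $x_N=0$ and $[(H_0-z)x]_n=b_n$ for $n\geq2$. It follows that
\begin{equation}
\hat K_z=\hat K_E+(z-E)\hat K_E\hat K_z,
\label{Eq:Resolvent}
\end{equation}
and taking Hilbert--Schmidt norms yields
\begin{equation}
|1/\tau(z)-1/\tau(E)|\leq|z-E|.
\label{Eq:Lipschitz}
\end{equation}

The current of a vector $\chi$ on bond $n$ is $j_n=2J_n\,{\rm Im}(\chi_{n+1}^*\chi_n)$. For a solution at real energy it is constant, and $|j|=|W(\chi^*,\chi)|\leq\|\chi\|^2/\tau(E)$. Equality holds for $\chi=\sqrt{\tau/2}\,(u-iv)$, where $u,v$ are real and orthonormal with $W(u,v)>0$, and this solution has $j=1$. Thus $\tau(E)$ is the smallest ratio of stored probability to current, i.e.~the shortest dwell time \cite{Dwell}.

The uniform chain with $h_n=0$ and even $N$ provides a reference point. Unit current requires $|\chi_n|^2+|\chi_{n+1}|^2\geq1/J$, with equality for $\chi_n=(-i)^n/\sqrt{2J}$. Hence $\tau_*=N/(2J)$, the travel time at the largest group velocity.

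\section{Results and discussion}
\label{Sec:Results}

\subsection{Arbitrary chains}

\begin{theorem}
\label{Th:General}
For every chain and every $T>0$,
\begin{gather}
\frac{T-\tau_*}{T+\tau_*}\leq\sqrt{P_{\rm max}(T)}\leq\frac{eT}{2\tau_*},
\label{Eq:Fidelity}\\
\tau_*\leq T_{\rm min}\leq(12\ln N+15)\,\tau_*.
\label{Eq:Perfect}
\end{gather}
\end{theorem}

In particular, $T_P/\tau_*$ lies between $2\sqrt P/e$ and $(1+\sqrt P)/(1-\sqrt P)$, whatever the length and the disorder.

We first prove the two bounds that limit all controls. Fix the controls, with $g=0$ outside $[0,T]$. Let $\psi$ be the trajectory with $\psi(0)=\ket{1}$, and let $\phi$ be the trajectory with $\phi(T)=\ket{N}$. Let $\xi$ and $\xi'$ be the associated vectors, which have norm at most one. The transfer amplitude is $A=\langle\phi(t),\psi(t)\rangle$. The product $\phi_1^*\psi_1$ equals $A$ at $t=0$ and vanishes at $t=T$, so Eq.~(\ref{Eq:Ends}) gives
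\begin{equation}
A=i\int_0^TJ_1\left(\xi_1'^*\xi_2-\xi_2'^*\xi_1\right)dt.
\label{Eq:Amplitude}
\end{equation}
Now set $\xi=0$ for $t<0$ and $\xi'=0$ for $t>T$. The interior components remain continuous, so both vectors obey Eq.~(\ref{Eq:Interior}) on the whole time axis. For $z=E+i\eta$ with $\eta>0$, the transforms
\[
u=\int e^{izt}\xi\,dt,\qquad v=\int e^{-izt}\xi'^*\,dt
\]
are therefore solutions at energy $z$. Parseval's identity turns Eq.~(\ref{Eq:Amplitude}) into $A=i\int W(v,u)\,dE/2\pi$. By Eq.~(\ref{Eq:Lagrange}) and the Cauchy--Schwarz inequality,
\begin{equation}
|A|\leq\frac{\|e^{-\eta t}\xi\|_{L^2}\,\|e^{\eta t}\xi'\|_{L^2}}{\tau_*}
\leq\frac{e^{\eta T}}{2\eta\,\tau_*}.
\label{Eq:Parseval}
\end{equation}
The choice $\eta=1/T$ gives the upper bound in Eq.~(\ref{Eq:Fidelity}). If $|A|=1$, the interior components of both vectors vanish at both $0$ and $T$. We can then cut both off outside $[0,T]$ and take $\eta=0$, which gives $1\leq T/\tau_*$.

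To construct protocols, we prescribe the interior motion and treat the end sites as reservoirs \cite{EndControl}. Suppose that a continuous $\xi(t)$ obeys Eq.~(\ref{Eq:Interior}) and has currents $j_n(t)$, and that $p(t)$ and $q(t)$ satisfy
\begin{equation}
\dot p=-j_1,\quad\dot q=j_{N-1},\quad p\geq|\xi_1|^2,\quad q\geq|\xi_N|^2.
\label{Eq:Reservoir}
\end{equation}
For $\delta>0$, solve $i\dot\psi_1=J_1\xi_1^*\xi_2\,\psi_1/(p+\delta)$ with $|\psi_1(0)|^2=p(0)+\delta$. Then $|\psi_1|^2=p+\delta$ at all times. The control $g_1=\xi_1/\psi_1$ has $|g_1|\leq1$ and satisfies Eq.~(\ref{Eq:Ends}). Site $N$ is treated in the same way. We obtain an exact, unnormalized trajectory with the prescribed interior components and with end populations $p+\delta$ and $q+\delta$. In particular $Z=p+q+\sum_{1<n<N}|\xi_n|^2$ is constant. We let $\delta\to0$ at the end.

Let $E$ minimize $\tau(E)$, and let $\chi$ be the solution with $j=1$ and $\|\chi\|^2=\tau_*$. The simplest choice is
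\[
\xi=e^{-iEt}\chi,\quad p=|\chi_1|^2+T-t,\quad q=|\chi_N|^2+t,
\]
for which $Z=T+\tau_*$. This trajectory starts within an angle $\alpha$ of $\ket{1}$ and ends within $\alpha$ of $\ket{N}$, where $\cos^2\alpha=T/(T+\tau_*)$. Unitary evolution preserves angles, so the same controls take $\ket{1}$ to within $2\alpha$ of $\ket{N}$. Thus $|A|\geq\cos2\alpha$, which is the lower bound in Eq.~(\ref{Eq:Fidelity}). This step is a continuous-time version of the catalyst construction of Belovs and Yolcu \cite{Adversary}.

For perfect transfer, the stationary flow must be switched on and off without leaving anything in the chain. We use a series in the derivatives of an envelope $f(t)$, as in flatness-based control \cite{Flatness}. The important point is to anchor the series at the receiver while switching on and at the sender while switching off.

On a rising ramp, let $f$ be the distribution function of a sum of $N$ independent variables, uniform on $[0,6\tau_*/k]$ for $k=1,\dots,N$. It rises from $0$ to $1$ in a time at most $6\tau_*(1+\ln N)$. Its $k$th derivative is a $k$-fold difference quotient of a function with values in $[0,1]$, so
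\begin{equation}
|f^{(k)}|\leq\frac{2^{k-1}k!}{(6\tau_*)^k}\qquad(1\leq k<N).
\label{Eq:Envelope}
\end{equation}
We then keep $f=1$ on a plateau of duration $3\tau_*$, and we finish with the mirror image of the ramp. The total time $T$ is at most $(12\ln N+15)\tau_*$. Set
\begin{equation}
\xi(t)=e^{-iEt}\sum_{k=0}^{N-1}i^kf^{(k)}(t)\,Q^k\chi,
\label{Eq:Series}
\end{equation}
with $Q=\hat K_E$ for $t\leq T/2$ and $Q=\hat K_E^{\sf T}$ afterwards. The two expressions agree on the plateau. In both cases $(H_0-E)Qb=b$ and $Q^{N-1}b=0$ on the interior sites, so Eq.~(\ref{Eq:Interior}) holds. Also $\xi(0)=\xi(T)=0$.

Since $j=1$, we have $K_E(m,n)=2\,{\rm Im}(\chi_m\chi_n^*)$. Summing over ordered sites gives
\[
|(Q^k\chi)_m|\leq2^k|\chi_m|\sum_{n_1<\dots<n_k}\prod_{i=1}^k|\chi_{n_i}|^2
\leq\frac{(2\tau_*)^k}{k!}|\chi_m|.
\]
Together with Eq.~(\ref{Eq:Envelope}), this shows that
\begin{equation}
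\|\xi\|\leq\sqrt{\tau_*}\Big[1+\frac12\sum_{k\geq1}(2/3)^k\Big]=2\sqrt{\tau_*}.
\end{equation}

It remains to check Eq.~(\ref{Eq:Reservoir}) for $q=\int_0^tj_{N-1}$ and $p=\int_t^Tj_1$. On the rising ramp and the plateau, apart from the common phase, $\xi_N=f\chi_N$ and $\xi_{N-1}=f\chi_{N-1}+i\dot f\chi_N/J_{N-1}$. Hence $j_{N-1}=f^2+2f\dot f|\chi_N|^2$, and
\[
q=|\xi_N|^2+\int_0^tf^2.
\]
On the plateau and the falling ramp, $\xi_1=f\chi_1$ and $\xi_2=f\chi_2+i\dot f\chi_1/J_1$, which similarly gives $p=|\xi_1|^2+\int_t^Tf^2$. Evaluating $Z$ on the plateau, we find $Z=\tau_*+\int_0^Tf^2$. On the rising ramp, therefore,
\[
p-|\xi_1|^2=\tau_*+\int_t^Tf^2-\|\xi\|^2\geq\tau_*+3\tau_*-4\tau_*=0.
\]
The same argument gives $q\geq|\xi_N|^2$ on the falling ramp. As $\delta\to0$, the trajectory starts entirely on site $1$ and ends entirely on site $N$. Thus $P_{\rm max}(T)=1$, and Theorem~\ref{Th:General} is proved.

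\subsection{Random couplings}

We now take the model of Ref.~\cite{Ashhab}. Here $h_n=0$, and the $J_n$ are independent and uniform on $[\overline J(1-\Delta),\overline J(1+\Delta)]$. Let $\sigma^2$ be the variance of $\ln J_n$. One has $\sigma\approx\Delta/\sqrt3$ for weak disorder and $\sigma=1$ for $\Delta=1$.

To state the result, let $B$ be a standard Brownian motion on $[0,1]$, with range $R=\max B-\min B$. For a closed interval $I$ and $\theta>0$, define
\begin{equation}
F_\theta(I)=\max\Big[\sum_{i=1}^k|B(t_i)-B(t_{i-1})|-(k-1)\theta\Big].
\label{Eq:F}
\end{equation}
The maximum is over $k\geq1$ and $t_0<\dots<t_k$ in $I$, and we call such a set of points a partition. This is a variant of the truncated variation \cite{Truncated}. It is convex and piecewise linear in $\theta$. Let $\mathcal G$ be the set of $\theta$ at which the slope of $F_\theta[0,1]$ jumps by $2$. For $\theta\in\mathcal G$, exactly one pair of local extrema of $B$ differs in height by $\theta$ (Appendix~\ref{App:Partitions}). Let $a_\theta$ be the position of the earlier one, and set
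\begin{equation}
X=\min\Big\{R,\ \inf_{\theta\in\mathcal G}\max\big(F_\theta[0,a_\theta],F_\theta[a_\theta,1]\big)\Big\}.
\label{Eq:X}
\end{equation}

\begin{theorem}
\label{Th:Couplings}
For every fixed $0<\Delta\leq1$, as $N\to\infty$,
\begin{equation}
\frac{\ln(\overline J\,T_{\rm min})}{\sigma\sqrt N}\longrightarrow X
\end{equation}
in distribution. The same holds for $T_P$ with any fixed $0<P<1$. Moreover, $R/2\leq X\leq R$.
\end{theorem}

The term $R$ describes transfer at zero energy. The other terms describe transfer through a resonance at energy $e^{-\theta\sigma\sqrt N}$, formed by a pair of sites of the kind that strong-disorder renormalization eliminates \cite{Fisher}. The cost is then set by the harder of the two sides. Resonances can lower the exponent: a path close to one that rises by $4$, falls by $3$ and rises by $5$ has $R\approx6$ but $X\approx5$.

We turn to the proof. The bound $X\geq R/2$ holds because $F_\theta(I)$ is at least the range of $B$ on $I$. By Theorem~\ref{Th:General}, it suffices to find the limit of $\ln\tau_*/\Lambda$, where $\Lambda=\sigma\sqrt N$. Choose units in which $\avg\ln J_n=0$, with $\avg$ denoting the disorder average, and define the random walk
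\begin{equation}
V_n=\sum_{i<n}(-1)^i\ln J_i .
\end{equation}
By Donsker's theorem and the Skorokhod representation, we may assume that $\max_n|V_n/\Lambda-B(n/N)|\to0$ almost surely.

At zero energy, $K_0(m,n)$ vanishes for even $n-m$. For odd $n-m>0$ it has sign $(-1)^{(n-m-1)/2}$ and modulus $\exp[(-1)^n(V_n-V_m)]$. Hence $\ln\tau(0)/\Lambda\to R$. Iterating Eq.~(\ref{Eq:Resolvent}) gives $\hat K_z=\sum_{k\geq1}z^{k-1}\hat K_0^k$. At $z=iy$ with $y>0$ all terms of an entry have the same phase, so
\begin{equation}
|K_{iy}(m,n)|=\sum y^{k-1}\exp\sum_{i=1}^k(-1)^{n_i}(V_{n_i}-V_{n_{i-1}}).
\label{Eq:Paths}
\end{equation}
The outer sum runs over all sequences $m=n_0<\dots<n_k=n$ of alternating parity. The roots of $K_z(m,n)$ are symmetric about zero. Denoting the positive ones by $E_\nu$, we have for real $E\neq0$
\begin{equation}
|K_E(m,n)|=|K_{i|E|}(m,n)|\prod_\nu\tanh\Big|\ln\frac{|E|}{E_\nu}\Big|.
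\label{Eq:Tanh}
\end{equation}
The roots that are not within a factor $N$ of $|E|$ together contribute a factor between $1-1/N$ and $1$.

Appendix~\ref{App:Exclusion} shows that only energies very close to zero matter. There are constants $c,C>0$ such that, for each small $\epsilon>0$,
\begin{equation}
\min_{|E|\geq e^{-\epsilon\Lambda}}\ln\tau(E)\geq\frac{c\Lambda}{\epsilon}-\max_{m,n}|V_n-V_m|
\label{Eq:Exclusion}
\end{equation}
with probability at least $1-C\epsilon^2-o(1)$. For the remaining energies we study
\[
L_{mn}(\theta)=\Lambda^{-1}\ln|K_{iy}(m,n)|,\qquad y=e^{-\theta\Lambda}.
\]
Up to an affine function of $\theta$, this is a sum of the convex terms $\Lambda^{-1}\ln(e^{-2\theta\Lambda}+E_\nu^2)$. We establish four facts for a fixed path $B$ and any sequence $\theta_N\to\theta>0$.

(a) Uniformly for $m/N$ and $n/N$ within $o(1)$ of $I$, one has $L_{mn}(\theta_N)\leq F_\theta(I)+o(1)$. Indeed, Eq.~(\ref{Eq:Paths}) has at most $N^{k-1}$ terms with a given $k$. This factor and the error in replacing $V/\Lambda$ by $B$ are both absorbed by an $o(1)$ change of $\theta$ and an additive $o(1)$. By Eq.~(\ref{Eq:Tanh}), the same bound holds at the real energies $\pm e^{-\theta_N\Lambda}$.

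(b) Take a partition whose increments alternate in sign, as those of an optimal partition do. Assign sites $n_i=Nt_i+O(1)$ to its points, even at peaks and odd at troughs. One term of Eq.~(\ref{Eq:Paths}) shows that $\liminf L_{n_0n_k}(\theta_N)$ is at least the bracket in Eq.~(\ref{Eq:F}).

(c) Suppose that the slope of $F(I)$ jumps by less than $2$ at $\theta$. Let $m,n$ be the end sites of an optimal partition, and let $|E|=e^{-\theta_N\Lambda}$. Then
\begin{equation}
\Lambda^{-1}\ln|K_E(m,n)|\to F_\theta(I).
\label{Eq:Nonresonant}
\end{equation}
To see this, consider the second difference
\[
D=L_{mn}(\theta+\delta)+L_{mn}(\theta-\delta)-2L_{mn}(\theta)
\]
for small $\delta>0$. By (a) and (b), $\limsup D$ is at most the second difference of $F(I)$, which is less than $2\delta$. A root within a factor $N$ of $|E|$ would by itself contribute $2\delta+o(1)$ to $D$, and all other contributions are nonnegative. So there is no such root for large $N$, and Eq.~(\ref{Eq:Nonresonant}) follows from (a), (b) and Eq.~(\ref{Eq:Tanh}).

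(d) Suppose that two partitions, with $k$ and $k-2$ increments, are optimal at $\theta$ and have the same end sites $m,n$. Then $K_z(m,n)$ has a root $e^{-(\theta+o(1))\Lambda}$. Indeed, applying (b) to the first partition at $\theta-\delta$ and to the second at $\theta+\delta$, and (a) at $\theta$, gives $\liminf D\geq2\delta$. If no root had $|\Lambda^{-1}\ln E_\nu+\theta|\leq2\delta$, we would have $D=O(Ne^{-2\delta\Lambda})\to0$. Since $\delta$ is arbitrarily small, the claim follows.

Appendix~\ref{App:Partitions} supplies the facts about $B$ that we need. The slope of $F_\theta[0,1]$ never jumps by more than $2$. For $\theta\in\mathcal G$, there is an optimal partition of $[0,1]$ with the following properties:
\begin{enumerate}
\item It has an inner increment (neither the first nor the last) that starts at $a_\theta$ and has size $\theta$. Removing the two ends of this increment leaves an optimal partition.
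\item Its parts in $[0,a_\theta]$ and $[a_\theta,1]$ are optimal for these intervals, and the slopes of $F[0,a_\theta]$ and $F[a_\theta,1]$ jump at $\theta$ by $0$ and $1$, respectively.
\end{enumerate}

For the lower bound, take any energies with $|E|=e^{-\theta_N\Lambda}\leq e^{-\epsilon\Lambda}$, and pass to a subsequence with $\theta_N\to\theta\in[\epsilon,\infty]$. If $\theta=\infty$, Eq.~(\ref{Eq:Lipschitz}) gives $\ln\tau(E)/\Lambda\to R$. If $\theta$ is finite and not in $\mathcal G$, fact (c) gives $\liminf\ln\tau(E)/\Lambda\geq F_\theta[0,1]\geq R$. If $\theta\in\mathcal G$, fact (c) applies to both $[0,a_\theta]$ and $[a_\theta,1]$. In every case $\liminf\ln\tau(E)/\Lambda\geq X$.

For the upper bound, $E=0$ already achieves $R$. Fix $\theta\in\mathcal G$, and let $m,s,n$ be the sites assigned to $t_0,a_\theta,t_k$. By (d), we can choose $E=e^{-(\theta+o(1))\Lambda}$ with $K_E(m,n)=0$. The solution that vanishes at $m$ and $n$ can then be written in two ways:
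\begin{equation}
u_l=\frac{K_E(m,l)}{K_E(m,s)}=\frac{K_E(l,n)}{K_E(s,n)}.
\end{equation}
We use the first form for $l\leq s$ and the second for $l\geq s$. By (a), the numerators are at most $e^{\Lambda F_\theta(I)+o(\Lambda)}$, with $I=[0,a_\theta]$ and $I=[a_\theta,1]$, respectively. By (c), the denominators attain these bounds. Hence $\|u\|=e^{o(\Lambda)}$, while $u_s=1$. Equation~(\ref{Eq:Peak}) and fact (a) now give
\[
\Lambda^{-1}\ln\tau(E)\leq\max\big(F_\theta[0,a_\theta],F_\theta[a_\theta,1]\big)+o(1).
\]
Thus $\limsup\ln\tau_*/\Lambda\leq X$. Combining the two bounds with Eq.~(\ref{Eq:Exclusion}) and letting $\epsilon\to0$, we obtain $\ln\tau_*/\Lambda\to X$ in probability. This proves Theorem~\ref{Th:Couplings}.

The theorem shows that the fast transfer seen in Ref.~\cite{Ashhab} does not persist in long chains at any fixed $\Delta>0$. It also shows that the fluctuations of $\ln T_{\rm min}$ between instances are as large as its typical value, in line with the scatter reported there. For short or weakly disordered chains, averaging the zero-energy kernel gives, for $\Delta<1$,
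\begin{equation}
\avg\,\tau_*^2\leq\frac{N^2}{4\overline J^{\,2}(1-\Delta^2)}
\left(\frac{1+\Delta^2/3}{1-\Delta^2}\right)^{N/2}.
\end{equation}
Any fixed fidelity is therefore typically reached in a time of order $N/\overline J$ as long as $N\Delta^2$ stays bounded.

Reference~\cite{Ashhab} also considered controls at intermediate sites. Suppose that no control acts strictly between sites $m$ and $n$. The derivation of Eq.~(\ref{Eq:Parseval}) goes through with $\sum_{l\leq m}\phi_l^*\psi_l$ in place of $\phi_1^*\psi_1$, and with the $\tau_*$ of the segment $[m,n]$. If the controlled sites are chosen independently of the disorder, transfer in polynomial time therefore requires their spacing to be $O(\ln^2N)$.

\subsection{Random on-site energies}

Finally, let $J_n=1$, and let the interior $h_n$ be independent and identically distributed, with a bounded density of compact support. We use three standard results \cite{CarmonaLacroix}. First, the mean number of eigenvalues of an $\ell$-site block in an interval of width $\delta$ is at most $C\ell\delta$ (Wegner's estimate), so the integrated density of states $\mathcal N$ is Lipschitz. Second, the Lyapunov exponent is given by the Thouless formula $\gamma(E)=\int\ln|E-E'|\,d\mathcal N(E')$. Third, $\gamma$ is continuous and strictly positive.

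\begin{theorem}
\label{Th:Fields}
As $N\to\infty$, $N^{-1}\ln T_{\rm min}\to\frac12\min_E\gamma(E)$ in probability. The same holds for $T_P$ with any fixed $0<P<1$.
\end{theorem}

To prove this, consider the number of eigenvalues below $E$ of an interior block of $\ell$ sites. Changing one $h_n$ or cutting one bond changes this number by at most one. Its mean is therefore within one of $\ell\mathcal N(E)$. Apply McDiarmid's bounded-difference inequality on an energy grid of spacing $1/N$, and use monotonicity in $E$. With probability tending to one, the number is then within $N^{2/3}$ of $\ell\mathcal N(E)$ for all blocks and all $E$. The function $\ln\max(|E-E'|,N^{-3})$ of $E'$ has variation $O(\ln N)$ over the spectral range. Integrating it by parts in Eq.~(\ref{Eq:Det}) gives
\begin{equation}
\ln|K_E(m,n)|\leq(n-m-1)\gamma(E)+o(N),
\label{Eq:Thouless}
\end{equation}
uniformly in $m<n$ and $E$. Equality holds whenever no root lies within $N^{-3}$ of $E$.

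The two halves of the chain are independent. By Wegner's estimate, their eigenvalues are more than $2N^{-3}$ apart with probability $1-O(1/N)$. For every $E$, equality in Eq.~(\ref{Eq:Thouless}) then holds for at least one half, so $\ln\tau_*\geq(N/2)\min\gamma+o(N)$.

Conversely, $\gamma$ is concave outside the support of $d\mathcal N$ and diverges at infinity, so it has a minimizer $E_0$ in the support. Fix $\delta>0$. For large $N$, the central block of about $N^{3/4}$ sites has at least three eigenvalues within $\delta$ of $E_0$. Some normalized combination $\varphi$ of their eigenvectors vanishes at both ends of the block, and so $\|(H_0-E_0)\varphi\|\leq\delta$. At least $3/4$ of the weight of $\varphi$ lies on eigenvectors of $H_0$ with $|E-E_0|\leq2\delta$. One of these normalized eigenvectors $u$ must have $|u_s|\geq1/(2N)$ at a site $s$ of the block. Equations~(\ref{Eq:Peak}) and (\ref{Eq:Thouless}) give $\ln\tau(E)\leq N\gamma(E)/2+o(N)$. Letting $\delta\to0$ and applying Theorem~\ref{Th:General} completes the proof.

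The factor $1/2$ has a simple meaning. The optimal exponent is reached by relaying the excitation through a state localized near the middle of the chain, at the energy with the longest localization length.

\section{Conclusion}
\label{Sec:Conclusion}

We have shown that the time needed to transfer a state using end controls is set by the shortest dwell time of the chain. This replaces a search over pulses by the minimization of one explicit polynomial, $\tau(E)^2$. The optimal time grows as the exponential of $\sqrt N$ for random couplings, with a universal random coefficient, and as the exponential of $N$ for random on-site energies, with a deterministic rate.

Our protocols assume known, static parameters and pulses of unrestricted strength, and perfect transfer means that the error can be made arbitrarily small at a fixed duration. The lower bounds on the time remain valid under any further restriction of the controls. We have not determined whether the factor $\ln N$ in Eq.~(\ref{Eq:Perfect}) is necessary, nor have we obtained the distribution of $X$ in closed form.

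\appendix

\section{Optimal partitions}
\label{App:Partitions}

Almost surely, distinct pairs of local extrema of $B$ have distinct absolute height differences. A coincidence would give a nontrivial relation, with integer coefficients, among the extreme values of $B$ on a few disjoint rational intervals. Each of these countably many relations has probability zero, because the increment across the gap before the last interval is an independent Gaussian variable.

Write $d_i=|B(t_i)-B(t_{i-1})|$. By uniform continuity, only boundedly many $d_i$ can exceed a given positive number. Thus only finitely many $k$ matter in Eq.~(\ref{Eq:F}) when $\theta$ is bounded away from zero. It follows that the maximum is attained and that $F_\theta(I)$ is convex and piecewise linear.

A partition that is optimal at $\theta_0$ has the following properties.
\begin{enumerate}
\item[(i)] Its increments alternate in sign, since otherwise a point could be dropped. If $k\geq2$, all $d_i\geq\theta_0$. Otherwise we would gain by deleting the outer end of a first or last increment, or both ends of an inner increment.
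\item[(ii)] Each $t_i$ is an extremum of $B$ on $[t_{i-1},t_{i+1}]$, where $t_{-1}$ and $t_{k+1}$ denote the ends of $I$. Otherwise $t_i$ could be moved.
\item[(iii)] Within a rising piece $B$ never falls by more than $\theta_0$, and vice versa. Before $t_0$ and after $t_k$, it stays within $\theta_0$ of $B(t_0)$ and $B(t_k)$, respectively. Otherwise points could be added.
\end{enumerate}

We claim that the partition remains optimal for $\theta_0\leq\theta\leq\min_id_i$. Following the dual description of truncated variation \cite{Truncated}, define on each rising piece
\[
G(t)=\max\Big\{B(t_{i-1})+\frac\theta2,\ \max_{[t_{i-1},t]}B-\frac\theta2\Big\}.
\]
Use the mirror formula on falling pieces, and keep $G$ constant outside $[t_0,t_k]$. By (ii) and (iii), $G$ is continuous, $|G-B|\leq\theta/2$, and the total variation of $G$ is $\sum(d_i-\theta)$. For any other partition, $\sum(d_i'-\theta)$ is at most this total variation, which proves the claim. Restricting $G$ to either side of an inner point $t_i$ shows that the two parts of the partition are optimal on the two subintervals.

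Now fix $\theta$, and take a partition of $[0,1]$ that is optimal on $[\theta-\delta,\theta]$ for some $\delta>0$. If $k=1$, then $F$ is constant from there on. If all $d_i>\theta$, the claim shows that the slope does not jump. Otherwise exactly one $d_i$ equals $\theta$, because the points are local extrema. Deleting this increment as in (i) leaves a partition that is optimal at $\theta$ and has all increments larger than $\theta$. It therefore remains optimal slightly beyond $\theta$. The slope thus jumps by $2$ if the increment is an inner one, and by $1$ if it is the first or the last.

In the inner case, let $a_\theta$ be the start of that increment. The parts of the partition in $[0,a_\theta]$ and $[a_\theta,1]$ are optimal on $[\theta-\delta,\theta]$. The first part has all increments larger than $\theta$. The second has at least two increments, and only its first has size $\theta$. The same reasoning gives slope jumps of $0$ and $1$, as stated in the main text.

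\section{Energies away from the band center}
\label{App:Exclusion}

We prove Eq.~(\ref{Eq:Exclusion}). Put $\Gamma=\max(1,-\ln|E|)$. The constants $c,C>0$ depend only on $\Delta$ and may change from line to line.

\emph{The range $\Gamma\leq N^{1/5}$.} We use a quantitative form of Furstenberg's argument \cite{Furstenberg}. For a solution $u$, the vector $(J_nu_{n+1},u_n)$ is propagated by the matrix $Y\,{\rm diag}(1/J_n,J_n)$, where
\[
Y=\begin{pmatrix}E&-1\\1&0\end{pmatrix}.
\]
On the projective line, the diagonal factor acts as $\zeta\mapsto\zeta/J_n^2$, and $Y$ acts as $\zeta\mapsto E-1/\zeta$. The product $M$ of these matrices for $n=1,\dots,N-2$ has entries that are bounded multiples of kernel entries, so $\|M\|\leq C\tau(E)$.

Let $U$ be the unitary representation of ${\rm SL}_2(\mathbb{R})$ on $L^2$ of the projective line, with the rotation-invariant probability measure. The measure $|U(M)\varphi|^2$ is the image of $|\varphi|^2$ under $M$, and $\langle1,U(M)1\rangle\geq1/\|M\|$. Let $U_J=U({\rm diag}(1/J,J))$, $S=\avg\,U_J$ and $\Pi=U(Y)S$. Independence gives $\avg[1/\tau(E)]\leq C\|\Pi^{N-2}\|$.

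Take $\|\varphi_0\|=1$, and set $\varphi_i=\Pi^i\varphi_0$ and $\delta^2=1-\|\varphi_3\|^2$. For $i=0,1,2$,
\[
\avg\,\|U_J\varphi_i-S\varphi_i\|^2=\|\varphi_i\|^2-\|\varphi_{i+1}\|^2\leq\delta^2.
\]
Fix two disjoint compact intervals of positive length inside the range of $J$, away from zero. Each contains a value of $J$ with $\|U_J\varphi_i-S\varphi_i\|\leq C\delta$. Consequently, the measures $\mu_i=|\varphi_i|^2$ and $\mu_i'=|S\varphi_i|^2$ change by at most $C\delta$ in total variation under a dilation whose factor is bounded away from $1$. Comparing the masses of $\{|\zeta|<r\}$, we see that both measures give at most $C\delta$ to any shell $\{r\leq|\zeta|\leq3r\}$. Since $\mu_i'$ is within $C\delta$ of a bounded dilation of $\mu_i$, their masses on $\{|\zeta|\leq r\}$ also agree within $C\delta$.

Now $\mu_{i+1}$ is the image of $\mu_i'$ under $Y$. The set $\{|\zeta|\leq|E|/2\}$ has its preimage inside one shell, so its mass under $\mu_1$, and hence under $\mu_1'$, is at most $C\delta$. The set $\{|\zeta|\geq2/|E|\}$ has its image inside one shell, so its mass under $\mu_1'$ is also at most $C\delta$. The rest of the line is covered by $C\Gamma$ shells. Therefore $1-\delta^2\leq\|\varphi_2\|^2\leq C\Gamma\delta$, which forces $\delta\geq c/\Gamma$. We conclude that $\|\Pi^3\|\leq1-c/\Gamma^2$, and so
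\begin{equation}
\avg[1/\tau(E)]\leq Ce^{-cN/\Gamma^2}\leq Ce^{-cN^{3/5}}.
\end{equation}

For $|E|\geq8\overline J$, Eq.~(\ref{Eq:Det}) gives $\tau(E)\geq c\,2^N$ directly. Cover the rest of the present range by a grid of spacing $\kappa=\exp(-N^{11/20})$. By Markov's inequality, $1/\tau\leq\kappa$ at all grid points, except with probability $C\kappa^{-2}e^{-cN^{3/5}}\to0$. By Eq.~(\ref{Eq:Lipschitz}), $\tau\geq1/(2\kappa)$ throughout the range, which is more than we need.

\emph{The range $N^{1/5}\leq\Gamma\leq\epsilon\Lambda$.} Fix two disjoint segments $[m,n]$ of length at least $N/3$, each with $m$ even and $n$ odd. We estimate the two factors in Eq.~(\ref{Eq:Tanh}) separately.

Divide the interior of a segment into blocks of $2\lceil\Gamma^2\rceil$ sites, discarding any remainder. Call a block good if $V$ rises by at least $2\Gamma$ from its first site to its last. These events are independent, and by the central limit theorem their probability is bounded below. By Chebyshev's inequality, the number $r$ of good blocks is at least $cN/\Gamma^2$, except with probability $C\Gamma^2/N$. In Eq.~(\ref{Eq:Paths}), keep the term whose intermediate sites are the ends of the good blocks. Its exponent is twice the sum of their rises minus $V_n-V_m$, so
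\begin{equation}
\begin{split}
\ln|K_{i|E|}(m,n)|&\geq4r\Gamma-2r\Gamma-|V_n-V_m|\\
&\geq cN/\Gamma-|V_n-V_m|.
\end{split}
\label{Eq:Gain}
\end{equation}
Apply this at $\Gamma=2^{-i}\epsilon\Lambda$ for $i=0,1,\dots$, and use the monotonicity of $|K_{iy}|$ in $y$. The final bound in Eq.~(\ref{Eq:Gain}) then holds over the whole range and for both segments, except with probability $C\epsilon^2$.

Next we count the small roots. Since $\ln J$ has exponential tails, Bernstein's inequality shows that $|V_l-V_{l'}|\leq\sqrt{|l-l'|}\ln^2N$ for all $l,l'$, with probability tending to one. Cut $H_{(m,n)}$ into blocks with an even number $\ell\sim\Gamma^2/\ln^5N$ of sites. The last block may be shorter, but its size is also even. The entries of the inverse of a block are zero or of the form $\pm K_0(l,l')$, with $l,l'$ in the block. The inverse thus has norm at most $\ell\exp(\sqrt\ell\ln^2N)<e^{\Gamma/2}$, and no block has an eigenvalue in $[-e^{-\Gamma/2},e^{-\Gamma/2}]$. Restoring a bond adds at most two eigenvalues to this interval. Hence at most $CN\ln^5N/\Gamma^2$ roots lie within a factor $N$ of $|E|$.

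Finally, the two segments cannot both be very close to resonance. Multiplying all couplings by $e^{\pm\delta}$ multiplies every root by the same factor, and it changes the joint distribution of the couplings by at most $CN\delta$ in total variation. The mean number of roots in $(xe^{-\delta},xe^{\delta}]$ is therefore at most $CN^2\delta$ for every $x>0$. Conditioning on one segment, we find that the logarithms of the positive roots of the two segments are more than $2N^{-4}$ apart, except with probability $C/N$. For every $E$, one of the segments then has $|\ln(|E|/E_\nu)|\geq N^{-4}$ for all its positive roots.

For that segment, the product in Eq.~(\ref{Eq:Tanh}) lowers the logarithm by at most
\[
CN\ln^6N/\Gamma^2+1=o(N/\Gamma).
\]
Together with Eq.~(\ref{Eq:Gain}) and $N/\Gamma\geq\Lambda/(\sigma^2\epsilon)$, this proves Eq.~(\ref{Eq:Exclusion}).

\end{document}
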